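# Exact existence criteria for linear SPDEs with Lévy generators and stationary Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan characterized the existence of random-field solutions of the heat and wave equations with a Lévy generator and a noise that is fractional in time with index $H>1/2$. She assumed a sector condition for the heat equation and symmetry for the wave equation. We remove these restrictions. The correct conditions differ from hers: they involve the imaginary part of the Lévy exponent, and the wave equation can have a finite positive lifespan. We then give an exact criterion for evolution equations of any order and arbitrary space-time stationary noise. For nonnegative covariances we prove a two-way correspondence with intersection local times, valid for every Lévy process.

## 1. Setting and previous results

Let $X$ be a Lévy process in $\mathbb R^d$ with $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$ and generator $\mathcal L=-\Psi(D)$, where $D=-i\nabla$. We study the heat and wave equations
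$$\partial_tu=\mathcal Lu+\dot W,\qquad \partial_t^2u=\mathcal Lu+\dot W,$$
with zero initial data. Both are special cases of
$$P(\partial_t,D)u=\dot W,\qquad P(z,\xi)=z^m+\sum_{k<m}a_k(\xi)z^k. \tag{1}$$
Here $m\ge1$, and the $a_k$ are locally bounded Borel functions with $a_k(-\xi)=\overline{a_k(\xi)}$.

The noise is a real centered stationary Gaussian random distribution
$$\dot W(t,x)=\int e^{i(\tau t+\xi\cdot x)}\,\mathcal W(d\tau,d\xi),$$
whose spectral measure $M$ is symmetric and tempered. So that the noise can be switched on at time $0$, we assume $\int_{|\xi|\le R}(1+\tau^2)^{-1}dM<\infty$ for every $R$. *Fractional noise* with index $H\in(0,1)$ is the case
$$M=c_H|\tau|^{1-2H}d\tau\,\mu(d\xi),\qquad c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi).$$
For $H>1/2$ its covariance is $H(2H-1)|t-s|^{2H-2}f(x-y)$, where $f$ is the Fourier transform of $\mu$.

Let $z_1,\dots,z_m$ be the roots of $P(\cdot,\xi)$, with multiplicity, and put $z_0=i\tau$. With $e_z(t)=e^{tz}1_{t\ge0}$, define
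$$G(\cdot,\xi)=e_{z_1}*\dots*e_{z_m},\qquad \Phi_t(\tau,\xi)=(e_{z_0}*G)(t)=\int_0^te^{i\tau(t-s)}G(s,\xi)\,ds.$$
For $\hat\varphi\in C_c^\infty$, Duhamel's formula defines the weak solution
$$(u(t)*\varphi)(x)=\int e^{i\xi\cdot x}\hat\varphi(\xi)\,\Phi_t\,d\mathcal W .$$
This is well defined because integration by parts gives $|\Phi_t|\le C_{t,R}/(1+|\tau|)$ for $|\xi|\le R$.

We say that (1) has a *random-field solution at time $t$* if these variables converge in $L^2(\Omega)$ along an approximate identity $n^d\varphi(n\,\cdot)$. By Fatou's lemma and dominated convergence, this holds exactly when
$$\sigma^2(t):=\int|\Phi_t|^2\,dM<\infty ,$$
and then $\sigma^2(t)=\mathbb Eu(t,x)^2$. This is the usual condition for the stochastic convolution to exist [1, §3.1], [2]. For fractional noise, $\sigma^2(t)=\int N_t\,d\mu$, where
$$N_t(\xi)=c_H\int_{\mathbb R}|\Phi_t(\tau,\xi)|^2|\tau|^{1-2H}d\tau .$$

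### Previous results

For noise that is white in time, existence is governed by Dalang's condition $\int(1+\operatorname{Re}\Psi)^{-1}d\mu<\infty$ [4, 5, 6], with $X$ symmetric in the wave case. Foondun, Khoshnevisan and Nualart [5] related it to local times of the symmetrization $\bar X$ of $X$.

Extending [3], Balan [1] proved the following for $H>1/2$ and $f\ge0$.

* Suppose $X_t$ has a density. The heat equation has a random-field solution if
$$\int(1+\operatorname{Re}\Psi)^{-2H}d\mu<\infty. \tag{2}$$
The converse holds under the sector condition $|\operatorname{Im}\Psi|\le C\operatorname{Re}\Psi$.
* If $X$ is symmetric, the wave equation has a random-field solution if and only if $\int(1+\Psi)^{-H-1/2}d\mu<\infty$.
* Under regularity assumptions, (2) implies that a weighted intersection functional of two copies of $\bar X$ is a.s. finite. No converse is proved.

In [2] Balan treated $\Psi=|\xi|^\beta$ with product measures $M=\nu\otimes\mu$, under technical conditions on $\nu$ in the wave case. This includes all $H\in(0,1)$. Later sharp criteria concern the classical heat equation with a possibly non-stationary time covariance [7], the classical wave equation with a fractional sheet [8], and $\Psi=|\xi|^\beta$ with a Caputo time derivative [9, 10]. All of these have a real spatial symbol and a separable covariance. Sufficient conditions for higher-order hyperbolic equations with noise white in time are in [11]. We do not treat non-stationary noise, Caputo derivatives or variable coefficients.

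## 2. New results

Put
$$q(\xi)=|\operatorname{Im}\sqrt{\Psi(\xi)}|=\sqrt{(|\Psi(\xi)|-\operatorname{Re}\Psi(\xi))/2}.$$
We write $A\asymp B$ if $A/B$ lies between two positive constants.

**Theorem 1 (fractional noise).** *Let $X$ be any Lévy process and $H\in(0,1)$. For all $t>0$ and $\xi\in\mathbb R^d$, with constants depending only on $H$,*
$$\text{heat:}\quad N_t\asymp\frac1{(t^{-1}+\operatorname{Re}\Psi)(t^{-1}+|\Psi|)^{2H-1}},\qquad 
\text{wave:}\quad N_t\asymp\frac{e^{2tq}}{(t^{-1}+q)(t^{-2}+|\Psi|)^{H+1/2}} .$$
*Consequently, the heat equation has a random-field solution at a given time $t>0$ if and only if*
$$\int\frac{\mu(d\xi)}{(1+\operatorname{Re}\Psi)(1+|\Psi|)^{2H-1}}<\infty, \tag{3}$$
*and the wave equation has one if and only if*
$$\int\frac{e^{2tq}\,\mu(d\xi)}{(1+q)(1+|\Psi|)^{H+1/2}}<\infty. \tag{4}$$

This contains both existence theorems of [1]. Section 4 shows that (2) is not necessary in general. It also gives a wave equation that is solvable exactly for $t<\pi H$. To my knowledge, (4) for non-symmetric $X$ is new even when $H=1/2$.

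For the general equation (1), define
$$w_t(\tau,\xi)=\sum_{j=0}^m\frac{e^{2t\operatorname{Re}z_j}}{\prod_{k\ne j}(1+|z_j-z_k|)^2},$$
where $k$ runs over $0,\dots,m$. Like $\Phi_t$, this is continuous and symmetric in the roots, hence Borel in $\xi$.

**Theorem 2 (any order, any stationary noise).** *Let*
$$\mathcal T=\{t>0:\sigma^2(t)<\infty\},\qquad J=\Big\{t>0:\int w_t\,dM<\infty\Big\}.$$
*Then $J$ is an interval (possibly empty), $J\subset\mathcal T$, and $\mathcal T\setminus J$ is Lebesgue-null. Equation (1) has a random-field solution at every time of an open interval $I$ if and only if $I\subset J$.*

No parabolicity, hyperbolicity, separation of roots or separability of the noise is assumed. The null set cannot be dropped: for $P=z$ and $M=(\delta_{2\pi}+\delta_{-2\pi})\otimes d\xi$, we have $J=\emptyset$ and $\mathcal T=\{1,2,\dots\}$.

**Corollary 3.** *Let $X$ and $M$ be arbitrary.*

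*(a) The heat equation has a random-field solution at all times if*
$$V:=\int\frac{M(d\tau,d\xi)}{1+|i\tau+\Psi(\xi)|^2}<\infty,$$
*and at almost no time if $V=\infty$.*

*(b) Let $\zeta^2=-\Psi$ with $\operatorname{Re}\zeta=q$. Let $T^*\in[0,\infty]$ be the supremum of the $t>0$ for which*
$$\int\frac1{1+|\Psi|}\Big(\frac{e^{2tq}}{1+|i\tau-\zeta|^2}+\frac1{1+|i\tau+\zeta|^2}\Big)dM<\infty, \tag{5}$$
*with $\sup\emptyset=0$. The wave equation has a random-field solution at every $t<T^*$ and at almost no $t>T^*$. For symmetric $X$, (5) is equivalent to*
$$\int\frac{M(d\tau,d\xi)}{(1+\Psi)\big(1+(|\tau|-\sqrt\Psi)^2\big)}<\infty .$$

We turn to local times for the heat equation. Since (3) depends on $\operatorname{Im}\Psi$, no functional of $\bar X$ can characterize solvability in general. We use $X$ itself, following the Brownian construction of Hu and Nualart [12].

Let $X'$ be an independent copy of $X$, and put $Z_r=(-r,X_r)$ and $Z'_s=(-s,X'_s)$. For a Borel function $K\ge0$ on $\mathbb R^{1+d}$, set
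$$L_t[K]=\int_0^t\!\!\int_0^tK(Z_r-Z'_s)\,dr\,ds .$$
Let $\mathcal K$ be the class of nonzero, continuous, nonnegative, positive-definite functions on $\mathbb R^{1+d}$. Let $\gamma$ be the covariance of the noise, that is, the Fourier transform of $M$. Its Gaussian mollification is $\gamma_\varepsilon(y)=\int e^{ik\cdot y-\varepsilon|k|^2}M(dk)$.

**Theorem 4 (local-time correspondence).** *Let $X$ be any Lévy process, and suppose that $\gamma$ is a nonzero nonnegative measure. Let $t>0$, and let $\sigma^2$ refer to the heat equation.*

*(a) If $V<\infty$, then $L_t[\gamma_\varepsilon]$ converges as $\varepsilon\downarrow0$, in every $L^p$ with $p<\infty$, to a limit $L_t$. With universal constants $C,c>0$, for $n\ge1$ and $0<\eta<1$,*
$$\mathbb EL_t=\sigma^2(t),\qquad \mathbb EL_t^n\le(n!)^2\sigma^{2n}(t),\qquad \mathbb P\big(L_t\le\eta\,\sigma^2(t)\big)\le Ce^{-c\sqrt{\log(1/\eta)}} .$$

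*(b) If $V=\infty$, then $L_t[\gamma_\varepsilon]\to\infty$ in probability.*

*(c) Suppose that $\gamma$ has a density $K$ that is a pointwise increasing limit of functions in $\mathcal K$. Then $L_t[K]=L_t<\infty$ a.s. if $V<\infty$, and $L_t[K]=\infty$ a.s. if $V=\infty$.*

Part (c) covers fractional noise with $H>1/2$ and either of the kernels $f=|x|^{-\kappa}$, $f=\prod_i|x_i|^{2H_i-2}$ considered in [1]. To see this, truncate the identity $|x|^{-\kappa}=c\int_0^\infty e^{-a|x|^2}a^{\kappa/2-1}da$ in each factor. Applied to $\bar X$, part (c) and Theorem 1 give the converse of Balan's local-time theorem for these kernels.

For general $f$ that converse is false, so the mollification in (b) is needed.

**Theorem 5.** *Let $X$ be Brownian motion in $\mathbb R^5$. There is a continuous, locally integrable $f:\mathbb R^5\to(0,\infty]$, infinite exactly at $0$ and with a positive spectral density, such that the following holds for every $H\in(1/2,1)$. The heat equation has no random-field solution at any $t>0$, and yet almost surely*
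$$\int_0^t\!\!\int_0^t|r-s|^{2H-2}f(X_r-X'_s)\,dr\,ds<\infty\quad\text{for all }t>0 .$$

Since $\bar X$ has the law of $(X_{2t})_{t\ge0}$ here, the same holds for Balan's functional.

## 3. Proofs of Theorem 2 and Corollary 3

The key is a two-sided estimate that is uniform over all configurations of the exponents. Its lower bound is in the spirit of the Turán–Nazarov inequality [13]. We prove it directly, using the difference operators that generate exponential B-splines.

**Lemma 6.** *Let $z_0,\dots,z_m\in\mathbb C$, $\Phi=e_{z_0}*\dots*e_{z_m}$ and $\omega_j=\prod_{k\ne j}(1+|z_j-z_k|)^{-1}$.*

*(a) For $t>0$, $\ |\Phi(t)|\le3^me^t\sum_j\omega_je^{t\operatorname{Re}z_j}$.*

*(b) Let $A\subset(0,\infty)$ be a bounded Borel set of positive measure. There is $c>0$, depending only on $A$ and $m$, such that for every $j$,*
$$\int_Ae^{-2s\operatorname{Re}z_j}|\Phi(s)|^2ds\ge c\,\omega_j^2 .$$

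*Proof.* (a) Let $U$ be the union of the open unit discs centered at the $z_j$. Laplace inversion gives
$$\Phi(t)=\frac1{2\pi i}\int_{\partial U}\frac{e^{tz}\,dz}{\prod_k(z-z_k)} .$$
Let $z\in\partial U$ lie on the circle $|z-z_j|=1$. Then $|z-z_k|\ge1$ for all $k$, so
$$1+|z_j-z_k|\le2+|z-z_k|\le3|z-z_k| .$$
The integrand is therefore at most $3^me^t\omega_je^{t\operatorname{Re}z_j}$ in modulus. The part of $\partial U$ on this circle has length at most $2\pi$. Summing over $j$ gives (a).

(b) Translation is continuous in $L^1$, so there is $\delta\in(0,1]$ such that
$$|A\setminus(A+h)|\le2^{-m-1}|A|\qquad\text{for }0\le h\le m\delta .$$
Fix $j$. For $k\ne j$ put $y_k=z_k-z_j$ and $h_k=\delta/(1+|y_k|)$. For $S\subset\{0,\dots,m\}\setminus\{j\}$ put $h_S=\sum_{k\in S}h_k$.

The function $F(s)=e^{-sz_j}\Phi(s)$ is the convolution of $1_{[0,\infty)}$ with the functions $e_{y_k}$, $k\neq j$. Observe that
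$$e_y(s)-e^{hy}e_y(s-h)=e^{sy}1_{[0,h)}(s).$$
Apply this difference operator to each factor $e_{y_k}$, with step $h_k$. For $s\ge\sum_{k\ne j}h_k$ we obtain
$$\sum_S(-1)^{|S|}e^{\sum_{k\in S}h_ky_k}F(s-h_S)=\prod_{k\ne j}\int_0^{h_k}e^{ry_k}dr .$$
Since $|h_ky_k|\le1$, each coefficient on the left has modulus at most $e^m$. On the right,
$$\Big|\int_0^{h_k}e^{ry_k}dr\Big|=h_k\Big|\sum_{n\ge0}\frac{(h_ky_k)^n}{(n+1)!}\Big|\ge(3-e)h_k\ge\frac{h_k}4 .$$
As $\prod_{k\ne j}h_k=\delta^m\omega_j$, it follows that
$$\delta^m\omega_j\le(4e)^m\sum_S|F(s-h_S)| . \tag{6}$$

By the choice of $\delta$, the set $B=\bigcap_S(A+h_S)$ has measure at least $|A|/2$. If $s\in B$, then $s-h_S\in A$ for every $S$. In particular $s>\sum_{k\ne j} h_k$, so (6) applies. Square (6), use Cauchy–Schwarz, and integrate over $B$:
$$\tfrac12|A|\,\delta^{2m}\omega_j^2\le(4e)^{2m}4^m\int_A|F|^2 .\qquad\square$$

**Proof of Theorem 2.** Each summand of $w_t$ is monotone in $t$. Hence $w_t\le w_s+w_{s'}$ for $s<t<s'$, and $J$ is an interval. Lemma 6(a) gives
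$$|\Phi_t|^2\le(m+1)9^me^{2t}w_t, \tag{7}$$
so $J\subset\mathcal T$.

Suppose that $\mathcal T\cap(0,t)$ and $\mathcal T\cap(t,\infty)$ both have positive measure. The function $\sigma^2$ is Borel, so it is bounded on some bounded Borel sets $A_-\subset(0,t)$ and $A_+\subset(t,\infty)$ of positive measure.

For each $(\tau,\xi)$ and each $j$, apply Lemma 6(b) with $A=A_+$ if $\operatorname{Re}z_j\ge0$, and with $A=A_-$ otherwise. In both cases $e^{-2s\operatorname{Re}z_j}\le e^{-2t\operatorname{Re}z_j}$ on $A$. Summing over $j$ gives
$$w_t(\tau,\xi)\le C\int_{A_-\cup A_+}|\Phi_s(\tau,\xi)|^2ds,$$
with $C$ independent of $(\tau,\xi)$. Integrating against $M$ shows that $t\in J$.

Thus every open interval contained in $\mathcal T$ is contained in $J$. If $\mathcal T$ has positive measure, then $J$ contains every point strictly between the essential infimum and the essential supremum of $\mathcal T$. So $\mathcal T\setminus J$ is null in all cases. $\square$

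**Proof of Corollary 3.** For the heat equation, $z_1=-\Psi$ and
$$w_t=\frac{1+e^{-2t\operatorname{Re}\Psi}}{(1+|i\tau+\Psi|)^2}\asymp\frac1{1+|i\tau+\Psi|^2}. \tag{8}$$

For the wave equation the roots are $\pm\zeta$. Put $b_1=1+|i\tau-\zeta|$, $b_2=1+|i\tau+\zeta|$ and $b_3=1+2|\zeta|$. Then
$$w_t=(b_1b_2)^{-2}+e^{2tq}(b_1b_3)^{-2}+e^{-2tq}(b_2b_3)^{-2}.$$
Dividing the inequalities $b_3\le b_1+b_2$ and $b_1\le b_2+b_3$ by $b_1b_2b_3$ gives
$$\frac1{b_1b_2}\le\frac1{b_2b_3}+\frac1{b_1b_3},\qquad\frac1{b_2b_3}\le\frac1{b_1b_3}+\frac1{b_1b_2}.$$
Hence, with universal constants,
$$w_t\asymp e^{2tq}(b_1b_3)^{-2}+(b_2b_3)^{-2}. \tag{9}$$
The right side is nondecreasing in $t$ and comparable to the integrand in (5). Both parts now follow from Theorem 2. In the symmetric case, $q=0$ and $\zeta=i\sqrt\Psi$. $\square$

## 4. Proof of Theorem 1, and examples

We need an elementary bound. For $|\theta|<1$ and $z\in\mathbb C$,
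$$\int_{\mathbb R}\frac{|\tau|^\theta\,d\tau}{1+|i\tau-z|^2}\le C_\theta\frac{(1+|z|)^\theta}{1+|\operatorname{Re}z|}. \tag{10}$$
To prove it, put $a=(1+(\operatorname{Re}z)^2)^{1/2}$ and $b=\operatorname{Im}z/a$. The left side equals
$$a^{\theta-1}\int\frac{|s|^\theta\,ds}{1+(s-b)^2}.$$
The last integral is bounded for $|b|\le2$. For $|b|>2$, the regions $|s|\le|b|/2$ and $|s|\ge2|b|$ contribute $O(|b|^{\theta-1})$, and the remaining region contributes $O(|b|^\theta)$. So the integral is $O((1+|b|)^\theta)$, which gives (10).

**Reduction to $t=1$.** As a function of the exponents,
$$\Phi_t(z_0,\dots,z_m)=t^m\Phi_1(tz_0,\dots,tz_m).$$
Thus, as functions of the value of $\Psi$, we have $N_t(\Psi)=t^{2H}N_1(t\Psi)$ for the heat equation and $N_t(\Psi)=t^{2H+2}N_1(t^2\Psi)$ for the wave equation. The claimed bounds scale in the same way, so we take $t=1$.

Put $I_\theta=\int|\Phi_1|^2|\tau|^\theta d\tau$, and
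$$\text{heat:}\quad S=\frac1{1+\operatorname{Re}\Psi},\quad \rho=1+|\Psi|;\qquad\text{wave:}\quad S=\frac{e^{2q}}{(1+q)(1+|\zeta|)^2},\quad \rho=1+|\zeta| .$$
It suffices to show that $I_\theta\asymp S\rho^\theta$ for each $|\theta|<1$, and then to take $\theta=1-2H$.

**Upper bound.** Combine (7) with (8) or (9), and apply (10) with $z=-\Psi$ or $z=\pm\zeta$. This gives $I_\theta\le C_\theta S\rho^\theta$.

**Lower bound for $\theta=0$.** By Plancherel's theorem, $I_0=2\pi\int_0^1|G(s,\xi)|^2ds$. For the heat equation, $|G|^2=e^{-2s\operatorname{Re}\Psi}$, so $I_0\ge cS$.

For the wave equation, $G=\sinh(s\zeta)/\zeta$, read as $s$ if $\zeta=0$. Writing $\zeta=q+ip$, we have
$$|\sinh(s\zeta)|^2=\sinh^2(sq)+\sin^2(sp).$$
If $q\ge1$, the integral of this over $[0,1]$ is at least $ce^{2q}/q$. If $q\le1$, it is at least $q^2/3+c\min(p^2,1)\ge c'\min(|\zeta|^2,1)$. In both cases $I_0\ge cS$.

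**Lower bound for all $\theta$.** By Cauchy–Schwarz, $I_0^2\le I_\theta I_{-\theta}$. The upper bound for $-\theta$ now gives
$$I_\theta\ge\frac{c^2S^2}{C_{-\theta}S\rho^{-\theta}}=c_\theta S\rho^\theta .$$
This proves the estimates for $N_t$. Integrating them against $\mu$ gives (3) and (4). $\square$

**Example 1: a drift changes the threshold.** Let $\Psi(\xi)=|\xi|^\beta+i\xi_1$ with $0<\beta<1$. Let $f=|x|^{-\kappa}$ with $0<\kappa<d$, so that $\mu=c|\xi|^{\kappa-d}d\xi$. For $\xi=R\vartheta$ with $R\ge1$ and $|\vartheta|=1$,
$$1+|\Psi|\asymp R\,(R^{\beta-1}+|\vartheta_1|).$$
The spherical average of $(R^{\beta-1}+|\vartheta_1|)^{1-2H}$ is $\asymp1$, because $|1-2H|<1$. So the heat equation is solvable if and only if
$$\kappa<\beta+2H-1 .$$
Condition (2) reads $\kappa<2H\beta$, and the two thresholds differ by $(2H-1)(1-\beta)$. Thus (2) is in general not necessary for $H>1/2$, and not sufficient for $H<1/2$. For instance, take $d=1$, $\beta=1/2$ and $H=3/4$. A solution exists for every $\kappa<1$, while (2) fails for $\kappa\ge3/4$.

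**Example 2: a finite lifespan.** Let $d=1$, let $\mu$ be Lebesgue measure, and let
$$\Psi(\xi)=\xi^2+|\xi|+\tfrac{2i}\pi\,\xi\log|\xi| .$$
Then $X$ is a Brownian motion plus an independent totally skewed Cauchy process. Expanding the square root gives $q=\pi^{-1}\log|\xi|+o(1)$ as $|\xi|\to\infty$. The integrand in (4) is therefore $\asymp|\xi|^{2t/\pi-2H-1}/\log|\xi|$ for large $|\xi|$. The wave equation has a random-field solution at time $t$ if and only if $t<\pi H$.

**Example 3: a non-separable noise.** Let $d=1$ and $\Psi=\xi^2$. Let the noise be a fixed random profile moving at speed $b$, so that $M=\delta_{-b\xi}(d\tau)\mu(d\xi)$. By Corollary 3(b), the wave equation is solvable if and only if $\int(1+\xi^2)^{-2}d\mu<\infty$ when $|b|\ne1$. At the resonant speed $|b|=1$, the condition becomes $\int(1+\xi^2)^{-1}d\mu<\infty$.

## 5. Proof of Theorem 4

We first show that $L_t[K]$ is comparable to its mean in probability, uniformly over all kernels in $\mathcal K$ and all Lévy processes. Part (a) below uses the time-ordering method of Kac and Le Gall (see [14]). Part (b) applies the Paley–Zygmund argument at many scales.

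**Proposition 7.** *Let $K\in\mathcal K$ and $v(t)=\mathbb EL_t[K]$. For $t>0$, $y\in\mathbb R^{1+d}$ and integers $n,\ell\ge1$:*

*(a) $\ \mathbb E\,L_t[K(y+\cdot)]^n\le(n!)^2v(t)^n$;*

*(b) $\ \mathbb P\big(L_t[K]\le4^{-\ell^2}v(t)\big)\le4\ell\,2^{-\ell}+(63/64)^\ell$.*

*Proof.* By Bochner's theorem, $K(y)=\int e^{ik\cdot y}\lambda(dk)$ for a finite measure $\lambda$. Put $A_t(k)=\int_0^te^{ik\cdot Z_r}dr$, and define $A'_t$ in the same way from $Z'$. Then
$$L_t[K(y+\cdot)]=\int e^{ik\cdot y}A_t(k)\overline{A'_t(k)}\,\lambda(dk).$$
By independence,
$$\mathbb E\,L_t[K(y+\cdot)]^n=\int e^{iy\cdot\sum_jk_j}\Big|\mathbb E\prod_{j=1}^nA_t(k_j)\Big|^2d\lambda^{\otimes n}. \tag{11}$$

(a) By (11), each moment is largest at $y=0$. This proves the case $n=1$ and reduces the general case to $y=0$.

Let $\Delta=\{0<r_1<\dots<r_n<t\}$ and
$$\psi(k_1,\dots,k_n)=\mathbb E\int_\Delta\prod_je^{ik_j\cdot Z_{r_j}}dr .$$
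Then $\mathbb E\prod_jA_t(k_j)$ is the sum of $\psi$ over the $n!$ permutations of its arguments. The triangle inequality in $L^2(\lambda^{\otimes n})$ gives
$$\mathbb EL_t[K]^n\le(n!)^2\int|\psi|^2d\lambda^{\otimes n}=(n!)^2\,\mathbb E\int_{\Delta\times\Delta}\prod_{j=1}^nK(Z_{r_j}-Z'_{s_j})\,dr\,ds .$$
Fix the first $n-1$ pairs of times, and condition on $Z$ up to time $r_{n-1}$ and $Z'$ up to time $s_{n-1}$. The increments are independent and stationary, and $K\ge0$. So the conditional mean of the integral of the last factor over $(r_n,s_n)$ is at most $\sup_y\mathbb EL_t[K(y+\cdot)]=v(t)$. Iterating proves (a).

(b) The function $v$ is continuous and nondecreasing, with $v(0)=0$. Also $v(t)>0$, because $K$ is continuous, $K(0)>0$, and the paths are right-continuous.

Put $R=2^\ell$. Choose $0<t_0<\dots<t_\ell=t$ with $v_j:=v(t_j)=R^{2(j-\ell)}v(t)$. Let $\mathcal F_j$ be generated by both processes up to time $t_j$. For $1\le j\le\ell$ put
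$$Y_j=\int_{t_{j-1}}^{t_j}\!\int_{t_{j-1}}^{t_j}K(Z_r-Z'_s)\,dr\,ds,\qquad U_j=\mathbb E[Y_j\mid\mathcal F_{j-1}].$$
The Markov property and (a) give
$$U_j\le v_j,\qquad \mathbb E[Y_j^2\mid\mathcal F_{j-1}]\le4v_j^2 . \tag{12}$$

Let $g_s=\mathbb EA_s\in L^2(\lambda)$, so that $\|g_s\|^2=v(s)$. As in (11),
$$\mathbb EU_j=\mathbb EY_j=\|g_{t_j}-g_{t_{j-1}}\|^2\ge(\sqrt{v_j}-\sqrt{v_{j-1}})^2\ge(1-2/R)v_j .$$
Markov's inequality for the nonnegative variable $v_j-U_j$ yields
$$\mathbb P(U_j<v_j/2)\le4/R. \tag{13}$$

By (12) and the conditional Cauchy–Schwarz inequality,
$$U_j\le v_j/4+2v_j\,\mathbb P(Y_j>v_j/4\mid\mathcal F_{j-1})^{1/2}.$$
On $\{U_j\ge v_j/2\}$ this conditional probability is therefore at least $1/64$. Hence the events $B_j=\{U_j\ge v_j/2,\ Y_j\le v_j/4\}\in\mathcal F_j$ satisfy $\mathbb P(B_j\mid\mathcal F_{j-1})\le63/64$, and
$$\mathbb P(B_1\cap\dots\cap B_\ell)\le(63/64)^\ell. \tag{14}$$

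Suppose that $L_t[K]\le4^{-\ell^2}v(t)$. Then $Y_j\le L_t[K]\le v_1/4\le v_j/4$ for every $j\geq1$. So either some $U_j<v_j/2$, or all the $B_j$ occur. Now (13) and (14) give (b). $\square$

**Proof of Theorem 4.** Since $\gamma\ge0$, we have $\gamma_\varepsilon\in\mathcal K$. For $k=(\tau,\xi)$,
$$\mathbb EA_t(k)=\int_0^te^{-r(i\tau+\Psi(\xi))}dr=e^{-i\tau t}\Phi_t(k).$$
So (11) gives, as $\varepsilon\downarrow0$,
$$\mathbb EL_t[\gamma_\varepsilon]=\int|\Phi_t|^2e^{-\varepsilon|k|^2}dM\ \uparrow\ \sigma^2(t). \tag{15}$$
In particular, $\sigma^2$ is positive and nondecreasing on $(0,\infty)$.

(a) By Corollary 3, $\sigma^2(t)<\infty$. As in (11),
$$\mathbb E\big(L_t[\gamma_\varepsilon]L_t[\gamma_{\varepsilon'}]\big)=\iint\big|\mathbb E[A_t(k)A_t(k')]\big|^2e^{-\varepsilon|k|^2-\varepsilon'|k'|^2}M(dk)M(dk').$$
This increases as $\varepsilon,\varepsilon'\downarrow0$. It is at most $4\sigma^4(t)$, by Cauchy–Schwarz and Proposition 7(a). It therefore has a finite joint limit, so $L_t[\gamma_\varepsilon]$ is Cauchy in $L^2$.

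All moments are bounded by Proposition 7(a). This gives convergence in every $L^p$ and the statements about moments. Passing to the limit in Proposition 7(b) gives
$$\mathbb P\big(L_t<4^{-\ell^2}\sigma^2(t)\big)\le4\ell\,2^{-\ell}+(63/64)^\ell .$$
For $\eta<1/4$, take the largest $\ell$ with $\eta<4^{-\ell^2}$ to obtain the tail bound. For $\eta\ge1/4$, enlarge $C$.

(b) By Corollary 3, $\sigma^2(t)=\infty$ for almost every $t$, and hence for every $t>0$ by monotonicity. By (15), $\mathbb EL_t[\gamma_\varepsilon]\to\infty$. For any $b>0$ and $\ell\ge1$, Proposition 7(b) then gives
$$\limsup_{\varepsilon\downarrow0}\mathbb P(L_t[\gamma_\varepsilon]\le b)\le4\ell\,2^{-\ell}+(63/64)^\ell .$$
Let $\ell\to\infty$.

(c) Let $K_n\uparrow K$ with $K_n\in\mathcal K$, and let $K_{n,\varepsilon}$ be the Gaussian mollification of $K_n$. As $n\to\infty$, the quantity $\mathbb EL_t[K_{n,\varepsilon}]$ increases to $\mathbb EL_t[\gamma_\varepsilon]$. As $\varepsilon\downarrow0$, it increases to $\mathbb EL_t[K_n]$, by (11). Interchanging the two suprema,
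$$\mathbb EL_t[K]=\lim_n\mathbb EL_t[K_n]=\sigma^2(t).$$

If $V=\infty$, then $L_t[K_n]\to\infty$ in probability, as in (b). Since $L_t[K]\ge L_t[K_n]$, we get $L_t[K]=\infty$ a.s.

If $V<\infty$, let $\varepsilon\downarrow0$ and then $n\to\infty$ in the inequality $L_t[\gamma_\varepsilon]\ge L_t[K_{n,\varepsilon}]$. This gives $L_t\ge L_t[K]$ a.s. The two sides have the same finite mean, so they are equal a.s. $\square$

## 6. Proof of Theorem 5

We place the singular part of $f$ on small balls that the paths avoid, with masses chosen so that its Fourier transform stays positive.

**Construction.** Let $\mathcal R_t=\{X_r-X'_s:0\le r,s\le t\}$. Almost surely this is the image of a square under a map that is Hölder of order greater than $2/5$. It is therefore compact and Lebesgue-null in $\mathbb R^5$. By Fubini's theorem, for each integer $n$, almost every $x$ satisfies
$$\mathbb P\big(\{x,-x\}\cap\mathcal R_n\ne\emptyset\big)=0 .$$

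Put $r_1=1$. Given $r_n$, choose such a point $x_n$ with $r_n/2\le|x_n|\le r_n$. By compactness of $\mathcal R_n$, we can then choose $r_{n+1}\in(0,4^{-n}r_n]$ so small that the set
$$D_n=\bar B(x_n,r_{n+1})\cup\bar B(-x_n,r_{n+1})$$
satisfies $\mathbb P(\mathcal R_n\cap D_n\ne\emptyset)\le2^{-n}$. Note that $D_n\subset\{r_n/4\le|x|\le2r_n\}$.

Let $\phi$ be a smooth even probability density supported in the unit ball. For a large integer $n_0$, fixed below, put
$$\phi_n(x)=\frac1{2r_{n+1}^5}\sum_\pm\phi\Big(\frac{x\pm x_n}{r_{n+1}}\Big),\qquad f_0=\sum_{n\ge n_0}\frac{\phi_n}{n(n+1)},\qquad f=f_0+|x|^{-1}.$$
The function $f_0$ is nonnegative, integrable, and smooth away from $0$. So $f$ is locally integrable, continuous with values in $(0,\infty]$, and infinite exactly at $0$.

**The spectral density.** We have $\hat\phi_k(\xi)=\cos(\xi\cdot x_k)\hat\phi(r_{k+1}\xi)$. Hence
$$|\hat\phi_k(\xi)|\le\min\big(1,\ C/(r_{k+1}|\xi|)\big),$$
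where $C$ depends only on $\phi$. Since $\phi_k$ is an even probability density supported in $\{|x|\le2r_k\}$, we also have $\hat\phi_k(\xi)\ge\cos1>1/2$ whenever $r_k|\xi|\le1/2$.

Given $\xi$, let $n$ be the least integer $\ge n_0$ with $r_n|\xi|\le1/2$. Split the series for $\hat f_0(\xi)$ into three parts, of which the last two may be empty.

* The terms $k\ge n$ contribute at least $1/(2n)$.
* The terms $k=n-1,n-2$ contribute at most $2/(n-2)^2$ in absolute value.
* For $n_0\le k\le n-3$, minimality of $n$ gives $r_{k+1}|\xi|\ge r_{n-2}/(2r_{n-1})\ge4^{n-2}/2$. These terms contribute at most $2C\,4^{2-n}$ in absolute value.

If $n_0$ is large enough, it follows that $\hat f_0(\xi)\ge1/(4n)$ for every $\xi$. Since $r_k\le4^{1-k}$, we have $n\le C'\log(e+|\xi|)$. The kernel $|x|^{-1}$ has spectral density $c|\xi|^{-4}>0$. So $f$ has a spectral density bounded below by $c/\log(e+|\xi|)$.

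Here $\Psi=|\xi|^2/2$ and $4H<5$, so the integral (3) diverges. By Theorem 1 there is no random-field solution at any positive time.

**Finiteness of the functional.** By the Borel–Cantelli lemma, almost surely $\mathcal R_n\cap D_n=\emptyset$ for all large $n$. On this event each $\mathcal R_t$ meets only finitely many $D_n$, so $f_0$ is bounded on $\mathcal R_t$. Since $|r-s|^{2H-2}$ is locally integrable, the contribution of $f_0$ is finite for all $t$.

The kernel $|x|^{-1}$ satisfies (3), because $1<4H$. By Theorem 4(c), its contribution is a.s. finite at all integer times, and hence at all times by monotonicity. $\square$
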